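# Leptonic CP asymmetry from one right-handed neutrino and a light scalar

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider one right-handed neutrino of mass $M$ and width $\Gamma$ with a complex coupling $\xi$ to a real scalar of mass $m$. Its CP asymmetry was previously evaluated from a single three-body diagram and found to grow as $\ln(M/m)$. We compute the complete leading-order asymmetry. The logarithm is absent, and for a light scalar
$$\epsilon=\frac{\Gamma}{M}\frac{\mathrm{Im}(\xi^2)}{16\pi^2}\Big[\frac32+\frac{\pi^2}{6}-2\zeta(3)\Big].$$
In a plasma the same phase gives a second source, enhanced by $M^2/m^2$. For a pseudo-Nambu–Goldstone scalar we sum this enhancement to all orders. One neutrino with real Yukawa couplings can then produce the observed baryon asymmetry at $M<8\times10^{10}$ GeV, even for strong washout, at the cost of a tuned scalar potential.

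## 1 Introduction

Neutrino masses and the excess of matter over antimatter are both unexplained in the Standard Model (SM), and they may share one origin. Heavy right-handed (RH) Majorana neutrinos give the former through the seesaw mechanism [1] and the latter through leptogenesis [2]. The baryon-to-entropy ratio to be explained is [3]
$$Y_{\Delta B}\simeq0.87\times10^{-10}.\tag{1.1}$$

The usual decay asymmetry needs two RH neutrinos. A singlet scalar adds new one-loop contributions [4–6], which can lower the scale of leptogenesis to the electroweak range [7]. These again need two neutrinos, since the heavier one must be able to decay into the lighter one and the scalar.

Abe, Ito and Yoshioka [8] pointed out that the diagonal scalar coupling $\xi$ of a single neutrino already gives an asymmetry proportional to $\mathrm{Im}(\xi^2)$. They obtained it from the width of the internal propagator in $N\to LH\chi$. Their result diverges for a massless scalar, and it omits other contributions of the same order. They also found that strong washout disfavors the inverted neutrino mass ordering in their scenario.

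In this paper we improve on Ref. [8] in two ways. First, we obtain the complete leading-order asymmetry of a single neutrino, which to our knowledge has not been computed before. We use the unitarity methods of Refs. [9,10]. Second, we show that the same phase can generate the value (1.1) for strong washout, through the mean scalar field that the thermal neutrinos create.

The second effect is a form of spontaneous baryogenesis [11], and the thermal displacement of a scalar is familiar from dark matter production [12]. In related leptogenesis scenarios, the phase of the Majorana mass moves because of an initial misalignment or velocity [13–15], or because of a phase transition [16]. Here it follows the unique minimum of its potential, so the Lagrangian fixes both the sign and the size of the asymmetry.

Sec. 2 defines the asymmetry and treats two-body states. Sec. 3 adds three-body states and gives the total. Sec. 4 derives the plasma source and the baryon asymmetry, and Sec. 5 is a summary. The appendices contain the integrals, a cross-check and the washout bounds.

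## 2 Lagrangian and two-body decay

We take the one-generation part of the model of Ref. [8],
$$
\mathcal L=\mathcal L_{\rm SM}+\tfrac12(\partial\chi)^2-\tfrac12m^2\chi^2+\tfrac12\bar N(i\not\partial-M-\chi V)N-\big(y_j\tilde H^\dagger\bar NP_LL_j+\text{h.c.}\big),\tag{2.1}
$$
where $V=\xi P_R+\xi^*P_L$, the renormalized mass $M$ is real, and $\langle\chi\rangle=0$ in vacuum. We write
$$
\gamma=\frac{yy^\dagger}{8\pi},\qquad\Gamma=\gamma M,\qquad\epsilon=\frac{\gamma\,\mathrm{Im}(\xi^2)}{16\pi^2}\,C,\tag{2.2}
$$
and compute $C$ by expanding in $y$ and $\xi$ at fixed $m/M$. The masses and SM interactions of $L$ and $H$ are neglected. With several neutrinos, the same $C$ gives the purely diagonal term for each of them. The width difference $\Delta\Gamma_1^{(11)}$ of Ref. [8] corresponds to $C=\ln(M/m)$.

The effect is of relative order $\Gamma/M$, so the instability of the parent neutrino matters. Let an $N$ at rest have survival probability $P(t)\propto e^{-\Gamma t}$. We define $\epsilon$ by
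$$\frac{d\langle L\rangle}{dt}=\epsilon\,\Gamma P(t),\tag{2.3}$$
dropping transients that depend on how $N$ was produced. This is the coefficient that enters the rate equations. It is the residue of the correlator of $N$, $\partial_\mu J_L^\mu$ and $\bar N$ at the pole $p^0=M-i\Gamma/2$ of the amplitude and the pole $p^{0*}$ of its conjugate. Pole residues are used similarly in resonant leptogenesis [17].

Inserting $\partial_\mu J_L^\mu$ amounts to differentiating with respect to a local phase of $y$. This gives two kinds of terms.

- Insertions on uncut lepton lines sum to $(p-p^*)_\mu$ times the time-ordered form factor of $J_L^\mu$. Both factors are of order $\gamma$, so the form factor can be taken on shell at zero momentum transfer. Its spin average then vanishes for a Majorana fermion.
- Insertions on a cut $LH$ pair weight the cut by its lepton number, with the momenta on the two sides averaged. The imaginary energy $p-p^*$ enters at the Yukawa vertex, so a final-state $\chi$ has the same real momentum on both sides.

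We may therefore compute partial widths as usual, provided that the parent is placed at its complex pole.

By CPT and unitarity, rescattering that conserves lepton number does not contribute to the inclusive asymmetry [9]. What remains is $\Delta L=2$ rescattering by $N$ exchange in the $s$ or $t$ channel. At order $\xi^2$ the available states are $LH$, $LH\chi$ and their conjugates.

In a three-body state we call the scalar momentum $k$, and set $q=p-k$ and $s=q^2$. The phase space is
$$d\Phi_3=\frac{\lambda^{1/2}\,ds}{16\pi^2M^2}\,d\Phi_2(q),\qquad\int d\Phi_2=\frac1{8\pi},\tag{2.4}$$
with $\lambda=(M^2-s-m^2)^2-4sm^2$. We abbreviate
$$I[g]=\int_0^{(M-m)^2}ds\,\frac{\lambda^{1/2}\,g}{M^2(M^2-s)^2},\tag{2.5}$$
with $I[g]=0$ for $m>M$.

### 2.1 The $s$ channel

These diagrams are $LH$ self-energy insertions on the neutrino line. For timelike momentum they give the propagator
$$S(q)=\frac{Z\not q+M}{Z^2q^2-M^2},\qquad Z=1+\frac{i\gamma}{2}.\tag{2.6}$$
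The real $O(\gamma)$ part of $Z$ does not affect the asymmetry at this order. Away from the pole, the scalar part of $S$ has the spectral density $\gamma Ms/[\pi(M^2-s)^2]$.

Now insert $S$ in the $N\chi$ loop. The $\not q$ part is proportional to $|\xi|^2$ and is CP even. The scalar part changes the mass term to $M_RP_R+M_LP_L$, where
$$M_R=M-\xi^2F(p^2),\qquad M_L=M-\xi^{*2}F(p^2).\tag{2.7}$$
At $\gamma=0$, after on-shell subtraction,
$$
F(p^2)=\frac{M}{16\pi^2}\big[B(p^2)-B(M^2)\big],\qquad B(p^2)=-\int_0^1dx\,\ln\big[xM^2+(1-x)m^2-x(1-x)p^2\big].\tag{2.8}
$$

At first order in $\gamma$, $F$ acquires an imaginary part from two sources. One is the $LH\chi$ cut, obtained by folding the spectral density above with $\mathrm{Im}\,B=\pi\lambda^{1/2}/M^2$ for an internal mass $\sqrt s$. The other is the shift of the pole to $p^2=M^2(1-i\gamma)$. Together they give
$$\mathrm{Im}\,F\big|_{\rm pole}=\frac{\gamma M}{16\pi^2}\Big(I[s]-M^2B'(M^2)\Big).\tag{2.9}$$

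The pole spinor is $(a_RP_R+a_LP_L)u$, and the Dirac equation requires $a_R^2/a_L^2=M_L/M_R$. The amplitudes to $LH$ and $\bar L\bar H$ are proportional to $a_R$ and $a_L$. Their asymmetry is therefore
$$\frac{|M_L|-|M_R|}{|M_L|+|M_R|}=-\mathrm{Im}(\xi^2)\,\frac{\mathrm{Im}\,F}{M}.$$
Using Appendix A for the limit, we find
$$C_1=M^2B'(M^2)-I[s]\ \xrightarrow{\,m\to0\,}\ 1.\tag{2.10}$$

### 2.2 The $t$ channel

These diagrams contribute to the rate at order $\gamma^2$ and have no resonant propagator, so all momenta can be taken real. Let $A_\pm$ be the decay amplitudes to states with $L=\pm1$, and let $\mathcal T$ be the amplitude for the transition from $L=-1$ to $L=+1$.

Unitarity replaces $A_+$ by $A_++\frac i2\int d\Phi_-\mathcal TA_-$, and similarly for $A_-$ with $\mathcal T^\dagger$. Hence
$$\epsilon^{(t)}=-\frac{\mathrm{Im}\,X}{2\gamma M^2},\qquad X=\sum_{\rm spins}\int d\Phi_+d\Phi_-\,A_+^*\mathcal TA_-.\tag{2.11}$$
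Call the momenta of $L,H,\bar L,\bar H$ respectively $\ell,h,\ell',h'$. The Feynman rules give
$$X=-2(yy^\dagger)^2\sum_{\rm spins}\int d\Phi_+d\Phi_-\;\bar\Psi_+P_L\not\ell\;G\not\ell'P_L\Psi_-.\tag{2.12}$$
Here the factor 2 is the isospin trace and $G$ is the exchanged neutrino line. The spinor $\Psi_\pm$ is $u(p)$ for a two-body state and $S(q)Vu(p)$ for a three-body state.

If both states are two-body, put $t=(\ell'-h)^2=-\tau M^2$. Then $\tau$ is uniform on $[0,1]$ and $2\ell\cdot\ell'=(1-\tau)M^2$. Writing $P_RGP_R=G_RP_R$, we obtain
$$\epsilon^{(t)}=\gamma M\int_0^1d\tau\,(1-\tau)\,\mathrm{Im}\,G_R(-\tau M^2).\tag{2.13}$$
As a check of the normalization, exchange of a second neutrino of mass $\sqrt x\,M$ reproduces the standard vertex function $\sqrt x\,[1-(1+x)\ln(1+1/x)]$ [18].

In our model, Eq. (2.7) gives $\mathrm{Im}\,G_R=\mathrm{Im}(\xi^2)F(t)/(t-M^2)$. For $m=0$ one has $B(t)-B(M^2)=(M^2/t-1)\ln(1-t/M^2)$, so that
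$$C_2=\int_0^1d\tau\,\frac{1-\tau}{\tau}\ln(1+\tau)=\frac{\pi^2}{12}+1-2\ln2.\tag{2.14}$$

## 3 Three-body decay and total asymmetry

### 3.1 The $s$ channel

This is the diagram studied in Ref. [8]. Its amplitude is
$$A_+=-y^*\,\frac{\bar u(\ell)P_R\,(Z\xi^*\not q+M\xi)\,u(p)}{Z^2q^2-M^2}.\tag{3.1}$$
If the parent is given a real mass, the cross term in $|A_+|^2$ yields $C=I[s]\simeq\ln(M/m)$. This is the result of Ref. [8].

At the pole, however, $Z\not p\,u=Mu$, and the numerator becomes
$$(Z\xi^*\not q+M\xi)u=(2M\,\mathrm{Re}\,\xi-Z\xi^*\not k)u.\tag{3.2}$$
The CP-odd part now vanishes for a soft scalar.

Integrating over the $LH$ pair gives the factor $\gamma P_L\not q$. The cross term in the spin trace is then $-8M^2(q\cdot k)\,\mathrm{Re}\,\xi\;\mathrm{Re}(Z\xi^*)$. For antileptons $\xi\leftrightarrow\xi^*$ and the denominator is unchanged. The two traces thus differ by $-4\gamma M^2(q\cdot k)\,\mathrm{Im}(\xi^2)$. Since
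$$\frac{d\Gamma}{ds}=\frac{\gamma\lambda^{1/2}}{64\pi^2M^3}\,\frac{\text{trace}}{(M^2-s)^2},$$
we find
$$C_3=-I[q\cdot k]\ \xrightarrow{\,m\to0\,}\ -\frac12.\tag{3.3}$$

The logarithm thus came from giving a width to the internal neutrino but not to the identical external one. Appendix B recovers $C_1+C_3$ by a second calculation.

### 3.2 The $t$ channel

We set $m=0$ and $\sigma=s/M^2$. Two cases of Eq. (2.12) remain.

**The scalar is a spectator.** Both states contain the same $\chi$. The angular averages in the rest frame of $q$ replace $\not\ell\,G\not\ell'$ by
$$-\frac{M\sigma}{2}\int_0^1d\tau\,\frac{1-\tau}{1+\sigma\tau}.$$
The remaining trace, which is divided by $(s-M^2)^2$, satisfies
$$\mathrm{Im}\,\mathrm{tr}\big[(\not p+M)(\xi\not q+M\xi^*)P_L(\xi\not q+M\xi^*)\big]=2M(s-M^2)\,\mathrm{Im}(\xi^2).$$
Therefore
$$C_4=\int_0^1d\sigma\int_0^1d\tau\,\frac{\sigma(1-\tau)}{1+\sigma\tau}=\frac{\pi^2}{12}-2+2\ln2.\tag{3.4}$$

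**The scalar couples to the exchanged neutrino.** For $\bar L\bar H\chi\to LH$ we have $G=S(t_2)VS(t_1)$, where $t_1=\ell'-h$ and $t_2=\ell-h'$. Define
$$a=\frac{2h\cdot\ell'}{M^2},\qquad b=\frac{2h'\cdot\ell}{M^2}.$$
The three propagator denominators multiply to $M^6(1+a)(1+b)(\sigma-1)$. The numerator is
$$\mathrm{tr}\big[P_L(\xi\not q\not p+M^2\xi^*)\not\ell\,(M^2\xi+\xi^*\not t_2\not t_1)\not\ell'\big].\tag{3.5}$$

Terms with the Levi-Civita tensor integrate to zero by parity. Using $p=\ell+h$, $q=\ell'+h'$ and $\ell^2=\ell'^2=0$, the imaginary part of (3.5) reduces to
$$
\frac{M^2}{2}\,\mathrm{Im}(\xi^2)\Big(\mathrm{tr}[\not h'\not h\not\ell\not\ell']-\mathrm{tr}[\not\ell\not h'\not h\not\ell']\Big)=M^6(\sigma-ab)\,\mathrm{Im}(\xi^2).\tag{3.6}
$$
The process $\bar L\bar H\to LH\chi$ exchanges $p$ and $q$ and gives the same expression. With $\langle\cdots\rangle$ the angular average, their sum is
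$$C_5=-2\int_0^1d\sigma\,\Big\langle\frac{\sigma-ab}{(1+a)(1+b)}\Big\rangle=2-2\zeta(3).\tag{3.7}$$
The integral is evaluated in Appendix A.

### 3.3 The total

Adding $C_1,\dots,C_5$ gives the complete leading-order asymmetry for a light scalar:
$$
\boxed{\ \epsilon=\frac{yy^\dagger\,\mathrm{Im}(\xi^2)}{128\pi^3}\,C,\qquad C=\frac32+\frac{\pi^2}{6}-2\zeta(3)\simeq0.741\ }\tag{3.8}
$$
A single Majorana neutrino therefore does have a CP asymmetry, as Ref. [8] proposed, and it is infrared finite. The constant $0.741$ replaces a logarithm that is about 30 for the masses used there.

The asymmetry also survives when the three-body decay is closed. For $m\gg M$ only Eqs. (2.10) and (2.13) contribute. Since $B'\to1/(2m^2)$, they give $C\to3M^2/(4m^2)$.

To estimate the cosmological effect, let $H_M$ be the Hubble rate at $T=M$ and let $K=\Gamma/H_M$. The standard result is $|Y_{\Delta B}|\simeq1.4\times10^{-3}|\epsilon|\kappa$, with an efficiency that obeys $K\kappa\lesssim1$ [19]. Using $\gamma=KH_M/M$, we obtain
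$$|Y_{\Delta B}|\lesssim10^{-13}\,|\mathrm{Im}(\xi^2)|\,\frac{M}{10^{10}\ \text{GeV}}.\tag{3.9}$$
The decay asymmetry alone would thus need $M|\mathrm{Im}(\xi^2)|\gtrsim10^{13}$ GeV.

## 4 Lepton asymmetry with a $\chi$ background

### 4.1 Boltzmann equation

In a plasma, each neutrino also feels the scalar field of all the others. We allow a general complex mass
$$\mathcal M(\chi)=|\mathcal M|e^{i\theta}=M+\xi\chi+\cdots,$$
and consider situations in which $|\mathcal M|$ stays close to $M$. We assume radiation domination and $K\gg1$, and use the single-flavor approximation as in Ref. [8]. The asymmetry is then set at $z=M/T\gg1$, where Boltzmann statistics applies to $N$.

The free energy density of the neutrinos is $-Tn_N^{\rm eq}$. Its derivative with respect to $|\mathcal M|$ is
$$n_S=2\int\frac{d^3p}{(2\pi)^3}\frac MEe^{-E/T}=\frac{M^3K_1(z)}{\pi^2z},\tag{4.1}$$
where $K_n$ are modified Bessel functions. The minimum of the scalar potential, and hence $\theta$, therefore moves as the neutrinos disappear.

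The effect of $\dot\theta$ is derived as in Refs. [11,13,14]. The anomaly-free rotation $\psi\to e^{i(B-L)\theta/2}\psi$ makes the mass real and lowers the energy of a lepton by $\dot\theta/2$. Let $\Gamma_h^\pm$ be the decay rates of a neutrino of helicity $h$ into leptons and antileptons, and let $f_h$ be its distribution. Detailed balance gives, for the density $n_\Delta$ of $L-B$,
$$
\dot n_\Delta+3Hn_\Delta=\sum_h\int\frac{d^3p}{(2\pi)^3}\Big[\Gamma_h^+\big(f_h-e^{-(E_h-\bar\mu)/T}\big)-\Gamma_h^-\big(f_h-e^{-(E_h+\bar\mu)/T}\big)\Big],\tag{4.2}
$$
where $\bar\mu=\mu_L+\mu_H-\dot\theta/2$.

The term linear in $\bar\mu$ is $-\Gamma n_S\bar\mu/T$. The remainder is proportional to $(\Gamma_h^+-\Gamma_h^-)(f_h-e^{-E_h/T})$. It contains the decay source of Sec. 3 and a rate difference of relative size $\dot\theta/M$. The relative departure of $N$ from equilibrium is $O(1/Kz)$, so this rate difference corrects the $\dot\theta$ source only at $O(1/Kz^2)$. We drop it.

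The chemical potentials obey $\mu_L+\mu_H=3c\,n_\Delta/T^2$. Here $c=1$ without spectator processes, and $c=422/537$ for decays to the $\tau$ flavor at $T=10^8$–$10^{11}$ GeV [20]. The part of the yield generated by $\dot\theta$ then satisfies
$$
\frac{dY_\Delta}{dz}=-W\Big(Y_\Delta-\frac{15}{4\pi^2g_*c}\frac{H_M}{M}\frac{d\theta}{dz}\Big),\qquad W=\frac{3cK}{\pi^2}z^3K_1(z).\tag{4.3}
$$
The washout term agrees with Ref. [20]. With $g_*=106.75$ and $Y_{\Delta B}=-\frac{28}{79}Y_\Delta$, the solution is
$$
Y_{\Delta B}=-\frac{1.77\times10^{-11}}{c}\,\frac{M}{10^{10}\ \text{GeV}}\int dz\,\frac{d\theta}{dz}\,w(z),\qquad w(z)=W(z)\,e^{-\int_z^\infty W}.\tag{4.4}
$$

Suppose first that $m\gg H$ and that the displacement of $\chi$ is small enough for linear response. Then $m^2\chi=-n_S\,\mathrm{Re}\,\xi$, and
$$\theta=-\frac{\mathrm{Im}(\xi^2)\,n_S}{2Mm^2}.\tag{4.5}$$
The source in Eq. (4.3) can be written in the usual form $-\epsilon\,dY_N^{\rm eq}/dz$, with $\epsilon=\frac12\gamma z\,d\theta/dz$. The mean field thus makes the replacement
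$$C\ \longrightarrow\ C+4K_2(z)\,\frac{M^2}{m^2}.\tag{4.6}$$
The new term has the same couplings as Eq. (3.8), and it dominates for a light scalar. Linear response eventually fails as $m$ decreases, so we turn to a model that can be solved beyond it.

### 4.2 Parameter space

Let $\chi=v_\phi\vartheta$ be the phase of a field $\Phi=v_\phi e^{i\vartheta}/\sqrt2$ that breaks lepton number. We take the mass and the vacuum potential to be
$$
\mathcal M=Me^{iQ\vartheta}\big[1+\eta\,e^{-i(\vartheta+\alpha)}\big],\qquad U_0=-\Lambda^4\cos\vartheta,\tag{4.7}
$$
with $0<\alpha<\pi$ and $0<\eta\ll1/z$.

For $Q=1$ this is the renormalizable singlet majoron model [21], softly broken by a bare Majorana mass and a term linear in $\Phi$. Larger $Q$ describes a mass generated by $\Phi^Q$, as in the flavor model of Ref. [8], with charges such that $y$ is independent of $\Phi$. In the vacuum,
$$\xi\simeq\frac{M}{v_\phi}\,(iQ-\eta\sin\alpha),\qquad m=\frac{\Lambda^2}{v_\phi}.\tag{4.8}$$

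To leading order in $\eta$ we have $\theta=Q\vartheta$ and $|\mathcal M|=M[1+\eta\cos(\vartheta+\alpha)]$. The potential in the plasma is then
$$
U=-\Lambda^4\,\mathrm{Re}\big[(1-re^{-i\alpha})e^{-i\vartheta}\big],\qquad r(z)=\frac{\eta Mn_S(z)}{\Lambda^4}\equiv\frac{n_S(z)}{n_S(z_*)}.\tag{4.9}
$$
The last equality trades $\Lambda$ for $z_*$. At every temperature $U$ has exactly one minimum,
$$\vartheta(z)=\arg\big[1-r(z)e^{-i\alpha}\big],\qquad m_{\rm eff}^2=m^2|1-re^{-i\alpha}|\ge m^2\sin\alpha.\tag{4.10}$$
We work in the adiabatic regime, where the field follows this minimum. The condition for this is checked in Sec. 4.3.

Eq. (4.10) holds to all orders in $r\propto1/m^2$, and it reduces to Eq. (4.5) for $r\ll1$. The angle falls monotonically from $\pi-\alpha$ to $0$, so Eq. (4.4) becomes
$$
\boxed{\ Y_{\Delta B}=1.77\times10^{-11}\,\frac Qc\,\frac{M}{10^{10}\ \text{GeV}}\;\mathcal J,\qquad\mathcal J=\int_0^{\pi-\alpha}d\vartheta\;w\big(z(\vartheta)\big)\ }\tag{4.11}
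$$
The sign is positive for $0<\alpha<\pi$. At fixed $z_*$ the result does not depend on $\eta$ or $v_\phi$, so it is not suppressed by the smallness of $\mathrm{Im}(\xi^2)$.

Appendix C shows that
$$We^{-W/\beta}\le w\le We^{-W}\le\frac1e,\qquad\beta(z)=1-\frac{5}{2z},\tag{4.12}$$
where the lower bound holds for $z>5/2$. This has three consequences.

**A lower bound on the mass.** Since $\mathcal J<\pi/e$, the observed asymmetry requires
$$M>4.2\times10^{10}\ \text{GeV}\times\frac cQ.\tag{4.13}$$

**No suppression by strong washout.** Choose $z_*$ such that $W(z_*)=\beta(z_*)$. As $\alpha\to0$ the whole rotation takes place at $z_*$, and
$$\mathcal J\to\pi w(z_*)\ge\frac\pi e\,\beta(z_*).\tag{4.14}$$
This value of $z_*$ grows logarithmically with $K$, so the right-hand side increases toward $\pi/e$. Within Eq. (4.11), the bound (4.13) is therefore sharp. Stronger washout only delays the best time for the rotation.

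The light neutrino spectrum enters only through $K\simeq\tilde m/(1.08\times10^{-3}\ \text{eV})$, where $\tilde m=yy^\dagger(174\ \text{GeV})^2/M$ [20]. The washout that disfavored the inverted ordering in Ref. [8] is thus no obstacle here.

**An explicit viable point.** Take $K=46$, which corresponds to $\tilde m\simeq0.05$ eV, together with $c=422/537$, $\alpha=0.3$ and $z_*=8.5$. With $K_1(8.5)=9.12\times10^{-5}$, the formulas above give:

| $z$ | $K_1(z)$ | $W$ | $r$ | $\vartheta$ |
|---|---|---|---|---|
| 8 | $1.554\times10^{-4}$ | 0.874 | 1.810 | 2.509 |
| 9 | $5.364\times10^{-5}$ | 0.430 | 0.555 | 0.337 |

On this interval $\beta\ge11/16$. The function $We^{-16W/11}$ is smallest at an endpoint, so $w>0.229$. Since $w$ is positive everywhere,
$$0.49<0.229\times2.17<\mathcal J<\frac{\pi-0.3}{e}<1.05.\tag{4.15}$$
The observed asymmetry is therefore obtained for one value of $QM$ in the range
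$$3.6\times10^{10}\ \text{GeV}<QM<7.9\times10^{10}\ \text{GeV}.\tag{4.16}$$
For $Q=1$ this is more than a hundred times below the mass that Eq. (3.9) requires with $|\mathrm{Im}(\xi^2)|=1$. For $Q=8$ it lies below the value $M=10^{10}$ GeV used in Ref. [8].

### 4.3 Properties of the scalar

We check the approximations by order-of-magnitude estimates at the point above. We take $Q=1$, $M=6\times10^{10}$ GeV, $v_\phi=10M$ and $\eta=10^{-3}$. Then $\Lambda^4\simeq1.1\times10^{-9}M^4$ and $m\simeq2\times10^5$ GeV.

- **Adiabaticity.** We have $m_{\rm eff}\gtrsim10^5$ GeV, while $|\dot\vartheta|$ peaks at about $2\times10^3$ GeV. The torque from lepton production is $Q\Gamma n_S\bar\mu/2T$, at most about $10^{-9}$ of $\Lambda^4\sin\alpha$ during the rotation.

- **Initial conditions.** We assume that the field is not initially rotating. An oscillation about the minimum has squared amplitude proportional to $T^3/m_{\rm eff}$, which is smaller at $z_*$ than at $z=1$. It is fast and averages out of Eq. (4.4). No initial misalignment is needed.

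- **Radiative corrections.** The neutrino loop generates the first three harmonics of $\vartheta+\alpha$, with sizes $\eta M^4/8\pi^2$, $\eta^2M^4/16\pi^2$ and $\eta^3M^4/48\pi^2$. The third is finite and is only $2\times10^{-3}\Lambda^4$. The first two renormalize the soft terms $\Phi$ and $\Phi^2$, and $U_0$ is the renormalized potential. This is a tuning: the first harmonic must cancel to about one part in $10^4$, and the second at the percent level. Reaching the masses (4.16) also requires $z_*$ to lie near the maximum of $w$.

- **Relic scalars.** The same loop induces a coupling $\chi H^\dagger H$ of size $yy^\dagger\eta M^2\sin\alpha/(4\pi^2v_\phi)$, which is a few GeV. A coupling of this size changes the thermal potential near $z_*$ by less than a percent. It gives $\chi$ a width of a few times $10^{-6}$ GeV, so the scalars decay long before the electroweak epoch.

## 5 Summary

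We have computed the complete leading-order CP asymmetry of one Majorana neutrino with a complex scalar coupling. It is given by Eq. (3.8), and it is nonzero and free of the infrared logarithm of Ref. [8]. The two-body decay and the $t$-channel rescattering contribute at the same order as the three-body diagram.

For a light scalar, the larger effect of the same phase comes from the mean field in the plasma, Eq. (4.6). In a softly broken majoron model it leads to Eq. (4.11). This gives the observed asymmetry with one neutrino, real Yukawa couplings and strong washout, for masses in the range (4.16).

The mechanism needs a tuned scalar potential, and it does not reach the low masses available with two neutrinos [7]. We have not recomputed the terms of Ref. [8] that involve off-diagonal couplings, and the cosmological results assume a single lepton flavor.

## Appendix A: Phase-space integrals

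Let $\omega$ be the scalar energy in the rest frame of $N$. Then $s=M^2-2M\omega+m^2$ and $q\cdot k=M\omega-m^2$. For $m\to0$,
$$I[g]\to\int_m^{M/2}d\omega\,\frac{\sqrt{\omega^2-m^2}}{\omega^2}\,\frac{g}{M^2},$$
which gives
$$I[s]\to\ln\frac Mm-2,\qquad I[q\cdot k]\to\frac12.\tag{A.1}$$
Similarly,
$$M^2B'(M^2)=\int_0^1dx\,\frac{x(1-x)}{x^2+(1-x)m^2/M^2}\to\ln\frac Mm-1.\tag{A.2}$$

For Eq. (3.7) we use the identity
$$\frac{\sigma-ab}{(1+a)(1+b)}=-1+\frac1{1+a}+\frac1{1+b}-\frac{1-\sigma}{(1+a)(1+b)}.\tag{A.3}$$
At fixed $\sigma$, the energy fraction $x=2p\cdot\ell'/M^2$ is uniform on $[\sigma,1]$. At fixed $x$, averaging over the direction of $h$ makes $a$ uniform on $[0,x]$. Hence
$$
\int_0^1d\sigma\Big\langle\frac1{1+a}\Big\rangle=\int_0^1\frac{d\sigma}{1-\sigma}\int_\sigma^1dx\,\frac{\ln(1+x)}{x}=-\int_0^1dx\,\frac{\ln(1-x)\ln(1+x)}{x}=\frac58\zeta(3).\tag{A.4}
$$
The term with $b$ has the same value.

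In the last term of (A.3), $2(1-\sigma)d\sigma\,\langle\cdots\rangle$ is the normalized three-body phase space. We use its known spinor description [22]. Put $\ell$ and $h$ along the third axis, and write $\ell',h',k$ as bispinors $M\psi_i\psi_i^\dagger$ with $i=1,2,3$. Momentum conservation says that the upper components $\psi_i^+$ and the lower components $\psi_i^-$ form two orthonormal vectors in $\mathbb C^3$. Phase space is the $U(3)$-invariant measure on such pairs, and
$$a=|\psi_1^+|^2,\qquad b=|\psi_2^-|^2.$$

Let $\rho=1-|\psi_2^+|^2$. The numbers $|\psi_i^+|^2$ are uniform on the simplex, so $(a,\rho)$ has density 2 on $0\le a\le\rho\le1$. Given $\psi^+$, the vector $\psi^-$ is a uniform unit vector in the orthogonal $\mathbb C^2$. The projection of the second basis vector onto that plane has squared norm $\rho$, so $b$ is uniform on $[0,\rho]$. Therefore
$$\int_0^1d\sigma\Big\langle\frac{1-\sigma}{(1+a)(1+b)}\Big\rangle=\int_0^1d\rho\,\frac{\ln^2(1+\rho)}{\rho}=\frac14\zeta(3).\tag{A.5}$$
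The integral in Eq. (3.7) is thus $-1+\frac54\zeta(3)-\frac14\zeta(3)=\zeta(3)-1$.

## Appendix B: Check of the $s$-channel result

Eq. (2.12) can also be applied to $s$-channel exchange, with the isospin factor 2 replaced by 4. We give the exchanged line the total momentum $(1+\delta)p$ at fixed $k$ and take $\delta\to0$. There are three cases.

1. If both states are two-body, $\mathrm{Im}\,G_R\to\mathrm{Im}(\xi^2)F'(M^2)$. This contributes $M^2B'(M^2)$ to $C$.
2. A spectator scalar contributes $I[s]$. This is the term kept in Ref. [8].
3. For the transitions between two and three particles, set $\ell\to p/2$, $\ell'\to q/2$, $t_2\to(1+\delta)p$ and $t_1\to q+\delta p$ in Eq. (3.5). The imaginary part of the trace is $-\frac12\delta M^4(s+p\cdot q)\,\mathrm{Im}(\xi^2)$, and the denominators give $2\delta M^2(s-M^2)^2$. The two directions together contribute $-I[s+p\cdot q]$.

The sum is $M^2B'(M^2)-I[p\cdot q]$. Since $p\cdot q=s+q\cdot k$, this equals $C_1+C_3$ for every $m$.

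## Appendix C: Bounds on the washout factor

From $K_1'=-K_0-K_1/z$ we have
$$-\frac{W'}{W}=\frac{K_0(z)}{K_1(z)}-\frac2z.\tag{C.1}$$
The function
$$\sqrt{2z}\,e^zK_0(z)=\int_0^\infty dt\,e^{-t}t^{-1/2}\Big(1+\frac t{2z}\Big)^{-1/2}$$
increases with $z$. Its logarithmic derivative gives $K_1/K_0<1+1/(2z)$, and hence $K_0/K_1>1-1/(2z)$. Together with $K_0<K_1$, this yields $\beta(z)<-W'/W<1$.

Since $\beta$ increases with $z$, integration gives
$$W(z)\le\int_z^\infty W\le\frac{W(z)}{\beta(z)},\tag{C.2}$$
where the upper bound holds for $z>5/2$. Inserting this in the definition of $w$ proves Eq. (4.12).

## References

1. P. Minkowski, Phys. Lett. B 67 (1977) 421; T. Yanagida, Conf. Proc. C 7902131 (1979) 95; M. Gell-Mann, P. Ramond and R. Slansky, Conf. Proc. C 790927 (1979) 315.
2. M. Fukugita and T. Yanagida, Phys. Lett. B 174 (1986) 45.
3. Planck Collaboration, arXiv:1807.06209.
4. M. Le Dall and A. Ritz, arXiv:1408.2498.
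5. T. Alanne, T. Hugle, M. Platscher and K. Schmitz, arXiv:1812.04421.
6. D. M. Barreiros, H. B. Câmara, R. G. Felipe and F. R. Joaquim, arXiv:2211.00042.
7. A. Spalding, arXiv:2609.24990.
8. Y. Abe, T. Ito and K. Yoshioka, arXiv:2110.11096.
9. D. V. Nanopoulos and S. Weinberg, Phys. Rev. D 20 (1979) 2484.
10. J. Racker, arXiv:1811.00280; T. Blažek and P. Maták, arXiv:2102.05914.
11. A. G. Cohen and D. B. Kaplan, Phys. Lett. B 199 (1987) 251.
12. B. Batell and A. Ghalsasi, arXiv:2109.04476.
13. M. Ibe and K. Kaneta, arXiv:1504.04125.
14. E. J. Chun and T. H. Jung, arXiv:2311.09005.
15. E. J. Chun et al., arXiv:2406.04180.
16. S. Pascoli, J. Turner and Y.-L. Zhou, arXiv:1609.07969.
17. W. Buchmüller and M. Plümacher, hep-ph/9710460; A. Anisimov, A. Broncano and M. Plümacher, hep-ph/0511248.
18. L. Covi, E. Roulet and F. Vissani, hep-ph/9605319.
19. W. Buchmüller, P. Di Bari and M. Plümacher, hep-ph/0401240.
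20. D. Bödeker and M. Wörmann, arXiv:1311.2593.
21. Y. Chikashige, R. N. Mohapatra and R. D. Peccei, Phys. Lett. B 98 (1981) 265.
22. A. J. Larkoski and T. Melia, arXiv:2008.06508.
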